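\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\KG{\operatorname{KG}}
\def\KSh{\operatorname{KSh}}
\def\cd{\operatorname{cd}}
\def\ecd{\operatorname{ecd}}
\def\alt{\operatorname{alt}}
\def\ind{\operatorname{ind}}
\def\Xind{\operatorname{Xind}}
\def\Hom{\operatorname{Hom}}

\title{Colorful Subhypergraphs with Any Number of Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p$, Meunier found a colorful balanced complete $p$-partite subhypergraph with $\cd_p(\F)$ vertices in every properly colored Kneser hypergraph $\KG^p(\F)$, and Alishahi extended this to all uniform hypergraphs in terms of $\Z_p$-indices. Both asked what happens when $p$ is not prime. We prove a colorful theorem for every integer $p$. It contains Alishahi's theorem and can be arbitrarily stronger, even for graphs. For Kneser hypergraphs, it gives Meunier's full bound when $p$ is a prime power, and $\frac23\cd_p(\F)$ vertices for every $p$. We also show that the literal extension of Alishahi's theorem fails for every composite $p$. As applications, we bound the local chromatic number of Kneser hypergraphs of any uniformity, and we remove the primality assumption from P\'alv\"olgyi's Kneser-shift theorem.
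\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{\bf Background and Motivations}
All hypergraphs are finite and their edges are nonempty. Let $\HH$ be an $r$-uniform hypergraph and let $p\geq r\geq 2$. Pairwise disjoint, possibly empty, sets $U_1,\ldots,U_p\subseteq V(\HH)$ span a {\it complete $p$-partite subhypergraph} if every $r$-subset of their union that meets each $U_i$ at most once is an edge. This subhypergraph is {\it balanced} if the sizes $|U_i|$ differ by at most one. A coloring of $V(\HH)$ is {\it proper} if no edge is monochromatic, and the subhypergraph is {\it colorful} if no color is repeated inside any one $U_i$. The number of colors is always arbitrary.

The vertices of the {\it Kneser hypergraph} $\KG^r(\F)$ are the edges of a hypergraph $\F$, and its edges are the sets of $r$ pairwise disjoint edges of $\F$. We write $K_n^k$ for the complete $k$-uniform hypergraph on $[n]$. Call a tuple $X=(X_1,\ldots,X_p)$ of pairwise disjoint subsets of $V(\F)$ {\it edge-free} if no $X_i$ contains an edge. The {\it colorability defect} $\cd_p(\F)$ is the least number of vertices left uncovered by an edge-free $p$-tuple. Requiring the sizes $|X_i|$ to differ by at most one gives the {\it equitable colorability defect} $\ecd_p(\F)$. Given a linear order on $V(\F)$, let $\alt(X)$ be the greatest length of an increasing sequence in $\bigcup X_i$ whose consecutive terms lie in different sets $X_i$. The {\it alternation number} $\alt_p(\F)$ is the minimum, over all orders, of the largest $\alt(X)$ for an edge-free $p$-tuple $X$. Both $\ecd_p(\F)$ and $|V(\F)|-\alt_p(\F)$ are at least $\cd_p(\F)$.

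Extending theorems of Lov\'asz~\cite{Lo} and of Alon, Frankl and Lov\'asz~\cite{AFL}, K\v{r}\'{\i}\v{z}~\cite{Kr} proved that $\chi(\KG^p(\F))\geq \cd_p(\F)/(p-1)$ for every $p\geq2$. Colorful theorems strengthen such bounds by locating many colors in one complete multipartite subhypergraph. For graphs, see Simonyi and Tardos~\cite{ST} and Simonyi, Tardif and Zsb\'an~\cite{STZ}. For hypergraphs, the first one is due to Meunier.

\begin{alphtheorem}[\cite{Me}]\label{thm:meunier}
If $p$ is prime, then every proper coloring of $\KG^p(\F)$ has a colorful balanced complete $p$-partite subhypergraph with $\cd_p(\F)$ vertices, and even one with $|V(\F)|-\alt_p(\F)$ vertices.
\end{alphtheorem}

Abyazi Sani and Alishahi~\cite{AA} obtained the same conclusion with $\ecd_p(\F)$ vertices. Alishahi~\cite{Al} treated all uniform hypergraphs, using complexes and indices that are recalled in Section~\ref{sec:prelim}.

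\begin{alphtheorem}[{\cite[Theorems 1 and 2]{Al}}]\label{thm:alishahi}
Let $\HH$ be a properly colored $r$-uniform hypergraph and let $p\geq r$ be prime. Then $\HH$ has a colorful balanced complete $p$-partite subhypergraph with
\begin{itemize}
\item[{\rm (i)}] $\ind_{\Z_p}(B_0(\HH,\Z_p))+1$ vertices;
\item[{\rm (ii)}] $\Xind_{\Z_p}(\Hom(K_p^r,\HH))+p$ vertices, provided that $\HH$ contains $K_p^r$.
\end{itemize}
The number in {\rm (ii)} is at least the number in {\rm (i)}. For $\HH=\KG^r(\F)$, the number in {\rm (i)} is at least $|V(\F)|-\alt_p(\F)$.
\end{alphtheorem}

Meunier~\cite{Me} and Alishahi~\cite[Question 1]{Al} asked whether these theorems hold for non-prime $p$. The two usual ways of removing primality do not help. The induction on the factors of $p$ in~\cite{AFL,Kr} needs a bound on the total number of colors. Replacing $p$ by a larger prime $q$ can destroy the defect, since $\cd_q(K_n^k)=\max\{0,n-q(k-1)\}$. To our knowledge, for composite $p=r$ no bound tending to infinity with $\cd_p(\F)$ has been published.

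\subsection{\bf Main Results}
We separate the number of parts from the order of the group. For a finite group $\G$ and a $p$-subset $S\subseteq\G$, we consider families $(U_g)_{g\in\G}$ that span a complete $p$-partite subhypergraph along every translate of $S$. They form a box-complex $B(\HH,\G,S)$ and a hom-complex $\Hom(\HH,\G,S)$. We measure these by indices $\ind^*_\G$ and $\Xind^*_\G$, in which free actions are replaced by actions without fixed points. The definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $p\geq r\geq2$ be integers and let $\HH$ be a properly colored $r$-uniform hypergraph. Let $S$ be a $p$-subset of a finite group $\G$. Then $\HH$ has a colorful balanced complete $p$-partite subhypergraph with
\begin{itemize}
\item[{\rm (i)}] $\left\lceil\frac{p}{|\G|}\big(\ind^*_\G(B(\HH,\G,S))+1\big)\right\rceil$ vertices;
\item[{\rm (ii)}] $\left\lceil\frac{p}{|\G|}\big(\Xind^*_\G(\Hom(\HH,\G,S))+|\G|\big)\right\rceil$ vertices, provided that $\Hom(\HH,\G,S)\neq\varnothing$.
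\end{itemize}
\end{theorem}

For $p$ prime and $S=\G=\Z_p$, these are exactly the two numbers in Theorem~\ref{thm:alishahi}. Let $\beta_p(\HH)$ be the largest integer occurring in Theorem~\ref{thm:main}, over all pairs $(\G,S)$ with $|S|=p$. A color appears in at most $r-1$ parts, so $\chi(\HH)\geq\beta_p(\HH)/(r-1)$. Most of our work goes into showing that $\beta_p$ is large for Kneser hypergraphs, whatever the factorization of $p$.

\begin{theorem}\label{thm:kneser}
Let $p\geq r\geq2$ be integers, let $\F$ be a hypergraph, and let $\HH=\KG^r(\F)$.
\begin{itemize}
\item[{\rm (i)}] For every $p$,
$$\beta_p(\HH)\geq\tfrac23\cd_p(\F)\qquad\text{and}\qquad\beta_p(\HH)\geq\tfrac18\big(|V(\F)|-\alt_p(\F)\big).$$
\item[{\rm (ii)}] If $p$ is a prime power, then $\beta_p(\HH)\geq\max\{|V(\F)|-\alt_p(\F),\ \ecd_p(\F)\}$.
\end{itemize}
\end{theorem}

Thus Theorem~\ref{thm:meunier} holds as stated for prime powers, and up to an absolute constant factor for all $p$. When $p>r$, the full bound extends further.

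\begin{corollary}\label{cor:sums}
Suppose that $p$ is a sum of prime powers, each at least $r$. Then every proper coloring of $\KG^r(\F)$ has a colorful balanced complete $p$-partite subhypergraph with $|V(\F)|-\alt_p(\F)$ vertices. This covers every $p\geq r$ when $r\in\{2,3\}$, and all but finitely many $p$ for each fixed $r$.
\end{corollary}

The next theorem compares Theorem~\ref{thm:main} with Theorem~\ref{thm:alishahi}. Its second part gives a negative answer to Alishahi's question in its literal form, so some change of the indices is necessary.

\begin{theorem}\label{thm:compare}
Let $M$ be a positive integer.
\begin{itemize}
\item[{\rm (i)}] There is a graph $G$ with $\beta_2(G)\geq M$ for which Theorem~\ref{thm:alishahi} gives at most three vertices, for every prime $p$.
\item[{\rm (ii)}] For every composite $p$, there is a $2$-colorable $p$-uniform Kneser hypergraph $\HH$ with
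$$\ind_{\Z_p}(B_0(\HH,\Z_p))\geq M\qquad\text{and}\qquad\Xind_{\Z_p}(\Hom(K_p^p,\HH))\geq M.$$
\end{itemize}
\end{theorem}

We have not been able to remove the constant factor in Theorem~\ref{thm:kneser}(i). What remains of Meunier's question is the following.

\begin{question}
Suppose that $p$ is not a prime power. Does every proper coloring of $\KG^p(\F)$ have a colorful balanced complete $p$-partite subhypergraph with $\cd_p(\F)$ vertices, rather than $\lceil\frac23\cd_p(\F)\rceil$?
\end{question}

\subsection{\bf Applications to Local Chromatic Number and Kneser-Shift Graphs}
For $Y\subseteq V(\HH)$, let $\mathcal N[Y]$ consist of $Y$ and all vertices $v$ such that $e\setminus Y=\{v\}$ for some edge $e$. Following~\cite{Me}, the {\it local chromatic number} is
$$\chi_l(\HH)=\min_c\max\{|c(\mathcal N[e\setminus\{u\}])|:\ u\in e\in E(\HH)\},$$
where $c$ ranges over the proper colorings. Meunier bounded it for $\KG^p(\F)$ with $p$ prime. His argument now applies in every uniformity.

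\begin{corollary}
Let $p\geq2$ and let $\HH$ be a $p$-uniform hypergraph with at least one edge. For every integer $t\leq\beta_p(\HH)$,
$$\chi_l(\HH)\geq\min\left(\left\lceil\frac tp\right\rceil+1,\left\lceil\frac t{p-1}\right\rceil\right).$$
For $\HH=\KG^p(\F)$, one may always take $t=\lceil\frac23\cd_p(\F)\rceil$, and one may take $t=|V(\F)|-\alt_p(\F)$ if $p$ is a prime power.
\end{corollary}

\begin{proof}
The bound is trivial for $t<p$. Otherwise, take a proper coloring and a colorful balanced complete $p$-partite subhypergraph with $t$ vertices. Its parts are nonempty, and it uses at least $\lceil t/(p-1)\rceil$ colors. Let $U$ be a part of size $\lceil t/p\rceil$. Either $|U|\geq\lceil t/(p-1)\rceil$, or some vertex $v$ of another part has a color missing from $U$. Choose an edge $e$ of the subhypergraph, containing $v$ in the second case, and let $e\cap U=\{u\}$. Then $\mathcal N[e\setminus\{u\}]\supseteq U\cup e$, which gives the bound.
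\end{proof}

The {\it Kneser-shift graph} $\KSh_p(n,k)$ has as vertices the ordered $(p-1)$-tuples of pairwise disjoint $k$-subsets of $[n]$. It joins $(A_1,\ldots,A_{p-1})$ to $(A_2,\ldots,A_p)$ whenever $A_1,\ldots,A_p$ are pairwise disjoint. P\'alv\"olgyi~\cite{Pa} proved the following statement for prime $p$ and asked whether primality is necessary.

\begin{theorem}\label{thm:shift}
For every integer $p\geq2$, we have $\chi(\KSh_p(n,k))\to\infty$ as $n-pk\to\infty$, uniformly in $k$.
\end{theorem}

\subsection{\bf Plan}
Section~\ref{sec:prelim} defines the indices and complexes. Section~\ref{sec:tools} develops the tools, the main one being a highly acyclic space of step functions on which a large cyclic group acts. The theorems are proved in Section~\ref{sec:proofs}.

\section{\bf Preliminaries}\label{sec:prelim}

\subsection{\bf Topological Indices}
We refer to~\cite{Ma} for background, identify simplicial complexes with their geometric realizations, and write cyclic groups additively. Let $\G$ be a nontrivial finite group. A {\it fixed point} is a point fixed by all of $\G$.

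For a $\G$-space $X$, the index $\ind_\G(X)$ is the least $m$ such that $X$ has a $\G$-map to the join $\G^{*(m+1)}$. For a $\G$-poset $P$, the cross-index $\Xind_\G(P)$ is the least $m$ such that $P$ has an order-preserving $\G$-map to $\G\times[m+1]$, where $(g,i)<(g',j)$ if and only if $i<j$. We write $\Delta P$ for the order complex of $P$. The variants that we use are as follows.
\begin{itemize}
\item $\ind^*_\G(X)$ is the least dimension of a finite simplicial $\G$-complex without fixed points that receives a $\G$-map from $X$.
\item $\Xind^*_\G(P)$ is the least value of $\dim\Delta Q$ over the finite $\G$-posets $Q$ without fixed points that receive an order-preserving $\G$-map from $P$.
\end{itemize}
The empty complex has dimension $-1$. Both variants are monotone under the respective $\G$-maps. An invariant chain is fixed elementwise, so $\ind^*_\G(\Delta P)\leq\Xind^*_\G(P)$. A join of complexes without fixed points has no fixed point, so
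\begin{equation}\label{eq:join}
\ind^*_\G(X*Y)\leq\ind^*_\G(X)+\ind^*_\G(Y)+1.
\end{equation}
If $|\G|$ is prime, then $\ind^*_\G=\ind_\G$ and $\Xind^*_\G=\Xind_\G$. Indeed, actions without fixed points are then free. A free $m$-dimensional complex maps to $\G^{*(m+1)}$, and a free poset $Q$ with $\dim\Delta Q=m$ maps to $\G\times[m+1]$ by an equivariant choice of signs together with the height function.

We need the following known extension of Dold's theorem~\cite{Do}; see Volovikov~\cite{Vo}. We recall its short proof.

\begin{lemma}\label{lem:dold}
Let $\G=(\Z_\ell)^a$ with $\ell$ prime. Let $X$ be a nonempty finite CW complex on which $\G$ acts by homeomorphisms. If $\widetilde H_d(X;\mathbb F_\ell)=0$ for all $d<N$, then $\ind^*_\G(X)\geq N$.
\end{lemma}

\begin{proof}
Suppose that $X$ has a $\G$-map to a finite $\G$-complex $Y$ without fixed points and with $\dim Y<N$. Replacing $X,Y,N$ by $X*\G,Y*\G,N+1$, we may assume that both spaces are connected. Consider the Serre spectral sequences of the two Borel constructions, with coefficients in $\mathbb F_\ell$. For $X$, the rows $1,\ldots,N-1$ vanish, so $E_{N+1}^{*,0}(X)=H^*(B\G)$. For $Y$, we have $E_{N+1}=E_\infty$. By naturality, $H^*(B\G)\to H^*_\G(Y)$ is injective. By the localization theorem~\cite[Chapter IV]{Hs}, this map is injective only if $Y$ has a fixed point, a contradiction.
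\end{proof}

\subsection{\bf Box-Complex and Hom-Complex}
Let $\HH$ be $r$-uniform, and let $S\subseteq\G$ have $p\geq r$ elements. The simplices of $B(\HH,\G,S)$ are the nonempty sets
$$\bigcup_{g\in\G}\{g\}\times U_g\subseteq\G\times V(\HH)$$
such that, for every $g\in\G$, the $p$ sets $U_{gs}$ with $s\in S$ are pairwise disjoint and span a complete $p$-partite subhypergraph. We denote such a simplex by $(U_g)$ and call each family $(U_{gs})_{s\in S}$ one of its {\it windows}. The group acts by left multiplication on the first coordinate. There is no fixed point, since all the sets $U_g$ of an invariant simplex would be equal and nonempty.

The simplices in which every $U_g$ is nonempty, ordered by inclusion, form the $\G$-poset $\Hom(\HH,\G,S)$. The objects in Theorem~\ref{thm:alishahi} are
$$B_0(\HH,\Z_p)=B(\HH,\Z_p,\Z_p)\qquad\text{and}\qquad\Hom(K_p^r,\HH)=\Hom(\HH,\Z_p,\Z_p).$$
For Kneser hypergraphs and $2\leq r\leq|S|$, we have
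\begin{equation}\label{eq:incl}
B(\KG^2(\F),\G,S)\subseteq B(\KG^r(\F),\G,S),
\end{equation}
so lower bounds on the index need only be proved for $r=2$.

\section{\bf Notations and Tools}\label{sec:tools}

\subsection{\bf Balanced Sets}
For $\tau\subseteq\G\times[m]$, put $\tau^g=\{i:(g,i)\in\tau\}$ and
$$h(\tau)=\min_g|\tau^g|,\qquad M(\tau)=\{g:|\tau^g|=h(\tau)\},\qquad l(\tau)=|\G|\,(h(\tau)+1)-|M(\tau)|.$$
Thus $l(\tau)$ is the largest size of a subset of $\tau$ whose fibers over $\G$ differ in size by at most one. Call $\tau$ {\it admissible} if it is nonempty and contains no set $\G\times\{i\}$. In that case $l(\tau)\geq1$. The next lemma is the argument of Meunier~\cite{Me} and Alishahi~\cite{Al} with their sign functions left out; those functions are where they need a prime.

\begin{lemma}\label{lem:balanced}
Let $u\leq T$ be integers. The poset $P$ of admissible sets $\tau$ with $u\leq l(\tau)\leq T$ satisfies $\Xind^*_\G(P)\leq T-u$.
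\end{lemma}

\begin{proof}
Consider the equivariant map
$$\Gamma(\tau)=\big(l(\tau),\ M(\tau),\ \tau\cap(M(\tau)\times[m])\big).$$
Order its image $Q$ by declaring $x<y$ when the first coordinate of $x$ is smaller than that of $y$. Then $\dim\Delta Q\leq T-u$.

Let $\tau\subseteq\tau'$, so that $l(\tau)\leq l(\tau')$, and suppose that equality holds. Since $h=\lfloor l/|\G|\rfloor$, we get $h(\tau)=h(\tau')$. Hence $M(\tau')\subseteq M(\tau)$, and these two sets have the same size. So they coincide, and $\tau$ and $\tau'$ have the same fibers over them. Thus $\Gamma(\tau)=\Gamma(\tau')$, and $\Gamma$ is order-preserving.

If $\Gamma(\tau)$ were fixed by $\G$, then $M(\tau)=\G$, and $\tau$ itself would be invariant. An admissible set is never invariant.
\end{proof}

\subsection{\bf Twisted Loops}\label{sec:loops}
Fix an integer $p\geq2$ and a prime $q>p$. We shall construct many cyclic sequences $(X_j)_{j\in\Z_q}$ of subsets of $[n]$ in which any $p$ consecutive sets are pairwise disjoint.

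The idea of passing to a large prime through such sequences is due to Frick and Sober\'on~\cite{FS}, who proposed it for the topological Tverberg problem. An erratum reports a gap in their main connectivity estimate, and we use none of their results. We need sequences in which some $p$ consecutive sets miss fewer than $\cd_p(\F)$ elements, even when $n$ is much larger than $\cd_p(\F)$. We obtain them by sampling loops. For $p=2$, a connection between long odd cycles and equivariant loop spaces appears in the work of Schultz~\cite{Sc}.

A {\it twisted loop} is a step function $z:\mathbb R\to\Z_p$, with finitely many jumps in each bounded interval, such that
$$z(\theta+q)=z(\theta)+q.$$
Functions that agree almost everywhere are identified. Let $\Lambda$ be the set of twisted loops, with the distance between $z$ and $z'$ equal to the measure of $\{\theta\in[0,q]:z(\theta)\neq z'(\theta)\}$. The isometry $R$ given by
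$$(Rz)(\theta)=z(\theta-1)+1$$
satisfies $R^q=\mathrm{id}$. So $\Z_q$ acts on $\Lambda$, and diagonally on $\Lambda^n$.

For $a\in\Z_p$, let $\langle a\rangle$ be its representative in $\{0,\ldots,p-1\}$. A jump from $a$ to $b$ has {\it charge} $\langle b-a\rangle$. Let $J(z)$ be the number of jumps of $z$ in $[0,q)$, and let the {\it weight} $w(z)$ be the sum of their charges. Both are $R$-invariant. We have $w(z)\equiv q\pmod p$, and in particular $J(z)\geq1$. For integers $n\geq1$ and $N\geq0$, define the $\Z_q$-space
$$\Omega_{n,N}=\Big\{(z_1,\ldots,z_n)\in\Lambda^n:\ \sum_vJ(z_v)\leq N+n,\quad\sum_vw(z_v)\leq p\Big(\frac N2+n\Big)\Big\}.$$

\begin{lemma}\label{lem:acyclic}
The space $\Omega_{n,N}$ is a nonempty finite CW complex, and $\widetilde H_d(\Omega_{n,N};\mathbb F_q)=0$ for $d<N$. Consequently, $\ind_{\Z_q}(\Omega_{n,N})\geq N$.
\end{lemma}

\begin{proof}
{\it The cells.} A twisted loop is determined by its restriction to $(0,q)$, which is an arbitrary step function. For $a_0,\ldots,a_d\in\Z_p$ with consecutive terms distinct, let $[a_0,\ldots,a_d]$ be the set of loops taking these values successively on $(0,q)$. The lengths of the steps identify it with an open $d$-simplex. These are the cells of the standard contractible model of $E\Z_p$, namely the realization of the simplicial set whose $d$-simplices are all elements of $\Z_p^{d+1}$. The resulting bijection $E\Z_p\to\Lambda$ is continuous, hence a homeomorphism on each finite subcomplex. The cellular chain complex $C$, taken over $\mathbb F_q$, has the homology of a point. Its differential is
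$$\partial[a_0,\ldots,a_d]=\sum_{i=0}^d(-1)^i[a_0,\ldots,\widehat{a_i},\ldots,a_d],$$
where a sequence with two equal consecutive terms counts as zero.

The charges of this cell are $c_i=\langle a_i-a_{i-1}\rangle\geq1$ for $1\leq i\leq d$, and $c_0=\langle a_0+q-a_d\rangle\geq0$. On the cell, $w=c_0+\cdots+c_d$, and $J\in\{d,d+1\}$ is the number of nonzero charges. Passing to a face replaces two cyclically consecutive charges by their sum modulo $p$, which increases neither $w$ nor $J$. Therefore $\Omega_{n,N}$ is a finite subcomplex of the $n$-fold product.

{\it One loop.} Filter $C$ by weight, and let $\operatorname{gr}_wC$ be the graded piece spanned by the cells of weight $w$. We claim that
\begin{equation}\label{eq:gr}
H_d(\operatorname{gr}_wC)\neq0\quad\Longrightarrow\quad w\leq p\Big(\frac d2+1\Big).
\end{equation}
A face survives in $\operatorname{gr}_wC$ exactly when the two merged charges have sum less than $p$. The faces $i=0$ and $i=d$, when they survive, strictly increase $c_0$. The other faces preserve both $c_0$ and $a_0$. So $\operatorname{gr}_wC$ has a finite filtration by $c_0$, each of whose quotients is a direct sum, indexed by $a_0$, of copies of the following complex $D_u$, with $u=w-c_0$. A basis of $D_u$ in degree $d$ consists of the sequences $(c_1,\ldots,c_d)\in[p-1]^d$ with sum $u$, and
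$$\partial(c_1,\ldots,c_d)=\sum_{\substack{0<i<d\\c_i+c_{i+1}<p}}(-1)^i(c_1,\ldots,c_i+c_{i+1},\ldots,c_d).$$
This is the part of internal degree $u$ of the normalized bar complex of the graded algebra $A=\mathbb F_q[x]/(x^p)$, where $\deg x=1$. Thus $H_d(D_u)$ is the part of internal degree $u$ of $\operatorname{Tor}^A_d(\mathbb F_q,\mathbb F_q)$. The free resolution
$$\cdots\longrightarrow A\xrightarrow{\ x\ }A\xrightarrow{\ x^{p-1}\ }A\xrightarrow{\ x\ }A\longrightarrow\mathbb F_q$$
shows that $\operatorname{Tor}_{2j}$ lies in internal degree $pj$, and $\operatorname{Tor}_{2j+1}$ in internal degree $pj+1$. Hence $H_d(D_u)\neq0$ implies $u\leq pd/2$. Since $c_0<p$, this proves~\eqref{eq:gr}.

{\it Several loops.} Filter $C^{\otimes n}$ by total weight. Its associated graded complex is $(\operatorname{gr}C)^{\otimes n}$. Put $W=p(N/2+n)$, and let $F_W$ be the subcomplex spanned by the cells of total weight at most $W$. By~\eqref{eq:gr} and the K\"unneth formula, the graded pieces of weight greater than $W$ have no homology in degrees $d\leq N$. Therefore $H_d(C^{\otimes n}/F_W)=0$ for $d\leq N$. It follows that $F_W\neq0$ and that $F_W$ has the homology of a point in degrees less than $N$.

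A product cell of dimension at most $N$ has at most $N+n$ jumps in total. So the cellular chain complex of $\Omega_{n,N}$ agrees with $F_W$ in degrees at most $N$. This proves the first assertion. The second follows from Lemma~\ref{lem:dold}, which does not require the action to be cellular.
\end{proof}

The graded pieces above are twisted forms of the cyclic bar complexes of truncated polynomial algebras studied by Hesselholt and Madsen~\cite{HM}. The bound on the weight is what will give the constant $\frac23$; counting jumps alone gives about $\frac12$.

For $z\in\Lambda$, let $I(z)$ be the set of integers $j$ such that $z$ takes the value $j\bmod p$ on more than half of each of the $p$ intervals
$$[j,j+1],\ [j+1,j+2],\ \ldots,\ [j+p-1,j+p].$$
This set is $q$-periodic, and we regard it as a subset of $\Z_q$.

\begin{lemma}\label{lem:sample}
The sets $I(z)$ have the following properties.
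\begin{itemize}
\item[{\rm (i)}] $I(Rz)=I(z)+1$, and $\{z\in\Lambda:j\in I(z)\}$ is open for every $j$.
\item[{\rm (ii)}] Among any $p$ consecutive elements of $\Z_q$, at most one lies in $I(z)$.
\item[{\rm (iii)}] $p\,|I(z)|\geq q-w(z)-pJ(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the definition. If integers $j<j'<j+p$ both belonged to $I(z)$, then $z$ would take each of two different values on more than half of $[j',j'+1]$. This proves (ii).

For (iii), put $J=J(z)$ and let $\theta_1<\cdots<\theta_{J+1}=\theta_1+q$ be consecutive jumps. Choose integers $b_1<\cdots<b_{J+1}$ such that $z\equiv b_i$ just after $\theta_i$, and $b_{i+1}-b_i$ is the charge at $\theta_{i+1}$. Then $b_{J+1}=b_1+w(z)$. Put $m_i=\lceil(\theta_i-b_i)/p\rceil$. Every integer $j\equiv b_i\pmod p$ with $[j,j+p]\subseteq[\theta_i,\theta_{i+1}]$ belongs to $I(z)$. The number of such $j$ is at least
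$$\left\lfloor\frac{\theta_{i+1}-b_i}p\right\rfloor-m_i\geq m_{i+1}-1-m_i.$$
The integers obtained for $i=1,\ldots,J$ are distinct modulo $q$. Since $p$ divides $q-w(z)$, summing gives
$$|I(z)|\geq m_{J+1}-m_1-J=\frac{q-w(z)}p-J.\qedhere$$
\end{proof}

\subsection{\bf Lower Bounds for the Indices}

\begin{proposition}\label{prop:cyclic}
Let $p\geq2$ be an integer, let $q>p$ be a prime, and let $\F$ be a hypergraph on $[n]$. Put $B=B(\KG^2(\F),\Z_q,\{0,\ldots,p-1\})$. Then
\begin{equation}\label{eq:cd}
\ind_{\Z_q}(B)+1\geq\frac{2q}{3p}\cd_p(\F)-\frac{4n}3.
\end{equation}
If $p\geq3$, then also
\begin{equation}\label{eq:alt}
\ind_{\Z_q}(B)+1\geq\frac q{4(2p-1)}\big(n-\alt_p(\F)\big)-n-1.
\end{equation}
\end{proposition}

\begin{proof}
For $z=(z_1,\ldots,z_n)\in\Lambda^n$ and $j\in\Z_q$, put
$$X_j(z)=\{v\in[n]:j\in I(z_v)\}.$$
By Lemma~\ref{lem:sample}(ii), any $p$ consecutive sets $X_j(z)$ are pairwise disjoint. For $e\in E(\F)$, the set $O_{j,e}=\{z:e\subseteq X_j(z)\}$ is open, and $RO_{j,e}=O_{j+1,e}$. Let $O$ be the union of all the sets $O_{j,e}$. For $z\in O$, the pairs $(j,e)$ with $z\in O_{j,e}$ form a simplex of $B$. Normalizing the functions $\min\{1,\operatorname{dist}(z,\Lambda^n\setminus O_{j,e})\}$ to have sum one therefore gives a $\Z_q$-map $O\to B$.

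By Lemma~\ref{lem:acyclic}, it now suffices to do the following. For each integer $N\geq0$ smaller than the right-hand side of the inequality in question, we find a $\Z_q$-map from some $\Omega_{n',N}$ to $O$.

For~\eqref{eq:cd}, the assumption on $N$ says that $p(3N/2+2n)<q\cd_p(\F)$. If $z\in\Omega_{n,N}$, then Lemma~\ref{lem:sample}(iii) gives
\begin{align*}
\sum_{j\in\Z_q}|X_j(z)\cup\cdots\cup X_{j+p-1}(z)|&=p\sum_v|I(z_v)|\\
&\geq nq-p\Big(\frac N2+n\Big)-p(N+n)>q\big(n-\cd_p(\F)\big).
\end{align*}
So some $p$ consecutive sets leave fewer than $\cd_p(\F)$ vertices uncovered, and one of them contains an edge. Thus $\Omega_{n,N}\subseteq O$.

For~\eqref{eq:alt}, we may assume that the natural order on $[n]$ attains $\alt_p(\F)$. For $a,b\in\Z_p$, let $f(a,b)=a+1$ if $b\neq a+1$, and $f(a,b)=a+2$ otherwise. Then $f(a,b)\notin\{a,b\}$ and $f(a+1,b+1)=f(a,b)+1$. Define $\Phi:\Omega_{n+1,N}\to\Lambda^n$ by $\Phi(z)=z'$, where
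$$z'_v=z_v\quad\text{for odd }v,\qquad z'_v(\theta)=f(z_{v-1}(\theta),z_{v+1}(\theta))\quad\text{for even }v.$$
This map is continuous and equivariant, and $z'_v(\theta)\neq z'_{v+1}(\theta)$ for almost all $\theta$.

By averaging, there is an integer $j$ such that the total number $s$ of jumps of the loops $z_v$ in the open interval $(j,j+2p-1)$ is at most $(2p-1)(N+n+1)/q$. By the assumption on $N$, we have $4s<n-\alt_p(\F)$. Fix a point $\theta$ of this interval that is not a jump, and partition $[n]$ into $p$ classes according to the value $z'_v(\theta)$. This $p$-tuple has alternation $n$.

For each of the $s$ jumps, say of $z_v$, delete $v-1,v,v+1$ from the classes. Each such deletion lowers the alternation by at most four. Hence the remaining tuple has alternation greater than $\alt_p(\F)$, and one of its classes contains an edge. For every remaining $v$, the loop $z'_v$ is constant on $(j,j+2p-1)$. So each remaining class is contained in one of $X_j(z'),\ldots,X_{j+p-1}(z')$. Thus $\Phi(z)\in O$.
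\end{proof}

For prime powers we follow the proof of the last assertion of Theorem~\ref{thm:alishahi}, with an elementary abelian group in place of a cyclic one. Such groups were used for chromatic bounds on hypergraphs by Lange~\cite{La}.

\begin{proposition}\label{prop:power}
Let $\G$ be an elementary abelian group of order $p$, and let $\F$ be a hypergraph on $[n]$. Then
$$\ind^*_\G(B(\KG^2(\F),\G,\G))+1\geq\max\{n-\alt_p(\F),\ \ecd_p(\F)\}.$$
\end{proposition}

\begin{proof}
Write $B=B(\KG^2(\F),\G,\G)$. Let $P$ be the poset of families $X=(X_g)_{g\in\G}$ of pairwise disjoint subsets of $[n]$, not all empty. It is the face poset of the $(n-2)$-connected complex $\G^{*n}$. Let $P_0$ consist of the edge-free families, and let $P_1=P\setminus P_0$. Setting $U_g=\{e\in E(\F):e\subseteq X_g\}$ defines an order-preserving $\G$-map from $P_1$ to the face poset of $B$. Since $\Delta P\subseteq\Delta P_0*\Delta P_1$, Lemma~\ref{lem:dold} and~\eqref{eq:join} give
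$$n-1\leq\ind^*_\G(\Delta P_0)+\ind^*_\G(B)+1.$$
It remains to bound $\ind^*_\G(\Delta P_0)$ in two ways.

First, use an order attaining $\alt_p(\F)$, and send $X\in P_0$ to $(g,\alt(X))$, where $X_g$ contains the least element covered by $X$. If $X\leq X'$ receive different signs $g$, then $\alt(X)<\alt(X')$. So this is an order-preserving $\G$-map to $\G\times[\alt_p(\F)]$, and $\ind^*_\G(\Delta P_0)\leq\alt_p(\F)-1$.

Second, each $X\in P_0$ is an admissible subset of $\G\times[n]$ with $1\leq l(X)\leq n-\ecd_p(\F)$. Lemma~\ref{lem:balanced} gives $\ind^*_\G(\Delta P_0)\leq n-\ecd_p(\F)-1$.
\end{proof}

\section{\bf Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $c:V(\HH)\to[m]$ be the coloring. For a simplex $\sigma=(U_g)$ of $B(\HH,\G,S)$, put
$$\lambda(\sigma)=\bigcup_{g\in\G}\{g\}\times c(U_g).$$
If one color occurred in every $U_g$, then any window would contain a monochromatic edge, because $p\geq r$. So $\lambda$ is an order-preserving $\G$-map to the admissible sets.

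For (i), let $T$ be the maximum of $l(\lambda(\sigma))$ over all simplices. Lemma~\ref{lem:balanced}, with $u=1$, gives $T\geq\ind^*_\G(B(\HH,\G,S))+1$. For (ii), let $T$ be the maximum over $\Hom(\HH,\G,S)$. On this poset $l(\lambda(\sigma))\geq|\G|$, so the same lemma gives $T\geq\Xind^*_\G(\Hom(\HH,\G,S))+|\G|$.

In either case, take a simplex $(U_g)$ attaining $T$. There are subsets $U'_g\subseteq U_g$, each without a repeated color, whose sizes differ by at most one and sum to $T$. Since
$$\sum_{g\in\G}\sum_{s\in S}|U'_{gs}|=pT,$$
some window of $(U'_g)$ has at least $pT/|\G|$ vertices. It spans a colorful balanced complete $p$-partite subhypergraph. Repeatedly deleting a vertex from a largest part gives any smaller number of vertices.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:kneser}]
Part (ii) follows from Proposition~\ref{prop:power} and~\eqref{eq:incl}. For (i), put $n=|V(\F)|$. By~\eqref{eq:incl} and~\eqref{eq:cd}, every prime $q>p$ satisfies
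$$\beta_p(\HH)\geq\frac23\cd_p(\F)-\frac{4np}{3q}.$$
Letting $q\to\infty$ proves the first inequality. For $p\geq3$, the second follows from~\eqref{eq:alt} in the same way, since $\frac p{4(2p-1)}>\frac18$. For $p=2$, it follows from (ii).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:sums}]
Let $p=p_1+\cdots+p_m$, where each $p_i\geq r$ is a prime power. Put $t=|V(\F)|-\alt_p(\F)$ and $a=\lfloor t/p\rfloor$. Write $t=t_1+\cdots+t_m$ with $ap_i\leq t_i\leq(a+1)p_i$.

Fix an order attaining $\alt_p(\F)$. For an interval $Y$ of this order, let $\delta_s(Y)$ be $|Y|$ minus the largest alternation of an edge-free $s$-tuple of subsets of $Y$. This quantity is nonincreasing in $s$, vanishes for $Y=\varnothing$, and grows by at most one when an element is appended to $Y$. For consecutive intervals $Y$ and $Y'$, concatenating tuples gives
$$\delta_{s+s'}(Y\cup Y')\leq\delta_s(Y)+\delta_{s'}(Y').$$
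As $\delta_{p_1}(V(\F))\geq t$, some initial interval $Y_1$ has $\delta_{p_1}(Y_1)=t_1$. Then $\delta_{p-p_1}(V(\F)\setminus Y_1)\geq t-t_1$. Continuing, we partition $V(\F)$ into intervals $Y_i$ with $\delta_{p_i}(Y_i)\geq t_i$.

Let $\F_i$ be the subhypergraph induced on $Y_i$, and let $\G_i$ be elementary abelian of order $p_i$. The proof of Theorem~\ref{thm:main}(i) applies unchanged to the invariant subcomplex $B(\KG^2(\F_i),\G_i,\G_i)$ of $B(\KG^r(\F_i),\G_i,\G_i)$. By Proposition~\ref{prop:power}, it yields $p_i$ families of edges inside $Y_i$, of total size $t_i$, such that edges from different families are disjoint. Each family has $a$ or $a+1$ members and no repeated color. Together, the $p$ families span the required subhypergraph.

For the last assertion, use sums of $2$ and $3$ when $r=2$, sums of $3$, $4$ and $5$ when $r=3$, and sums of copies of two distinct primes that are at least $r$ in general.
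\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:compare}]
{\bf Part (i).} We use a Borsuk-type graph, similar to the compatibility graphs of Daneshpajouh~\cite{Da}. Let $\zeta=e^{2\pi i/5}$. Take a triangulation of the unit sphere of $\mathbb C^m$ that is invariant under multiplication by $\zeta$ and whose simplices have diameter less than $1/10$. For vertices $x$ and $y$, write $x\to y$ if $|y-\zeta x|<1/10$. Let $G$ be the underlying graph.

We have $|\zeta^j-1|>1$ unless $5$ divides $j$. So in a closed walk of length at most four, the numbers of forward and backward steps are equal. In particular, $G$ has no loops and no triangles, and each edge has exactly one direction.

Sending a simplex $\sigma$ of the sphere to $(\zeta^{-j}\sigma)_{j\in\Z_5}$ is an order-preserving $\Z_5$-map to the face poset of $B(G,\Z_5,\{0,1\})$. By Lemma~\ref{lem:dold}, the index of this complex is at least $2m-1$. Hence $\beta_2(G)\geq4m/5$, which is at least $M$ for large $m$.

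Let $p\geq3$ be prime. Since $G$ is triangle-free, Theorem~\ref{thm:alishahi}(ii) does not apply, and each simplex of $B_0(G,\Z_p)$ has at most two nonempty parts. So $B_0(G,\Z_p)$ maps to the complete graph on $\Z_p$, a free complex of dimension one, and its index is at most one.

For $p=2$, it suffices to show that $\Xind_{\Z_2}(\Hom(K_2^2,G))\leq1$. For an element $(A,B)$ of this poset, call $A$ {\it mixed} if $b'\to a\to b$ for some $a\in A$ and $b,b'\in B$; define this for $B$ symmetrically. In that case, closed walks of length four show that $b'\to a'\to b$ for every $a'\in A$. If $B$ were also mixed, then some $a''\in A$ would likewise satisfy $b''\to a''$ for every $b''\in B$, contradicting $a''\to b$. So at most one side is mixed. If neither is, then all edges between $A$ and $B$ have the same direction. Label $(A,B)$ by $(0,2)$ or $(1,2)$ if $A$ or $B$, respectively, is mixed. Otherwise, label it by $(0,1)$ or $(1,1)$ according as the edges leave $A$ or leave $B$. This is an order-preserving $\Z_2$-map to $\Z_2\times[2]$.

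{\bf Part (ii).} Write $p=\ell s$ with $\ell$ prime and $s\geq2$. Put $k=M+\ell$ and $n=\ell(k-1)+k$, so that $\ell k\leq n<(\ell+1)k$ and $\cd_\ell(K_n^k)=k$. Let $\F$ consist of $s$ disjoint copies of $K_n^k$, numbered $0,\ldots,s-1$, and let $\HH=\KG^p(\F)$. Any $p$ pairwise disjoint edges of $\F$ include exactly $\ell$ from each copy. So giving one color to copy $0$ and another to the remaining copies is a proper coloring of $\HH$.

Given a simplex $(U_a)_{a\in\Z_\ell}$ of $B_0(\KG^2(K_n^k),\Z_\ell)$, put the $i$th copy of $U_a$ in position $sa+i\in\Z_p$. This is an order-preserving map to the face poset of $B_0(\HH,\Z_p)$, equivariant for the subgroup $s\Z_p\cong\Z_\ell$. It also maps the first hom-complex into the second. This subgroup acts freely on $\Z_p^{*(m+1)}$ and on $\Z_p\times[m+1]$ for every $m$. Therefore the two $\Z_p$-indices for $\HH$ are at least the corresponding $\Z_\ell$-indices for $\KG^2(K_n^k)$. By Theorem~\ref{thm:alishahi}, these are at least $k-1$ and $k-\ell=M$, respectively.
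\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:shift}]
We combine Proposition~\ref{prop:cyclic} with the iterated down-set construction of P\'alv\"olgyi~\cite{Pa}. Let $c$ be a proper coloring of $\KSh_p(n,k)$ with $m$ colors. Let $L_0$ be the antichain $[m]$, and let $L_i$ be the set of down-sets of $L_{i-1}$, ordered by inclusion. We show that
\begin{equation}\label{eq:shift}
n-p(k-1)\leq\tfrac32\,p\,(|L_{p-2}|+1).
\end{equation}
This suffices, since the right-hand side depends only on $p$ and $m$.

Take a prime $q>p$ and a simplex $\sigma=(U_j)$ of $B=B(\KG^2(K_n^k),\Z_q,\{0,\ldots,p-1\})$. For $j\in\Z_q$, $0\leq i\leq p-1$ and sets $A_s\in U_{j+s}$, define $h_i^j(A_{i+1},\ldots,A_{p-1})\in L_i$ recursively. Put $h_0^j=c$. For $i\geq1$, let $h_i^j(A_{i+1},\ldots,A_{p-1})$ be the down-set generated by
$$\{h_{i-1}^j(A,A_{i+1},\ldots,A_{p-1}):A\in U_{j+i}\}.$$
The last function has no arguments and is a subset $D_j\subseteq L_{p-2}$. By induction on $i$, all these values can only grow when $\sigma$ grows.

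We claim that, whenever $A_s\in U_{j+s}$ for $i<s\leq p$,
$$h_i^{j+1}(A_{i+2},\ldots,A_p)\not\leq h_i^j(A_{i+1},\ldots,A_{p-1}).$$
For $i=0$, this holds because $c$ is proper. For $i\geq1$, the left-hand side contains $h_{i-1}^{j+1}(A_{i+1},\ldots,A_p)$. By the claim for $i-1$, this element lies below no generator of the right-hand side. The claim follows. In particular, if all the $U_j$ are nonempty, then $D_{j+1}\neq D_j$.

Consequently, the set
$$\lambda(\sigma)=\{(j,x):x\in D_j\}\cup\{(j,*):U_j\neq\varnothing\}\subseteq\Z_q\times(L_{p-2}\cup\{*\})$$
is never $\Z_q$-invariant. The map $\lambda$ is equivariant and order-preserving. A chain of non-invariant subsets has fewer than $q(|L_{p-2}|+1)$ members, so
$$\ind_{\Z_q}(B)+1\leq q(|L_{p-2}|+1).$$
Comparing this with~\eqref{eq:cd}, dividing by $q$, and letting $q\to\infty$ gives~\eqref{eq:shift}.
\end{proof}

\end{document}
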